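\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\lvert \mathcal L_\Delta \rvert}
\newcommand{\ly}{\mathcal{LL}}
\newcommand{\cp}[1]{\C P^{#1}}
\newcommand{\rp}[1]{\R P^{#1}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}

\begin{document}

\title{A Torelli theorem for amoebas}
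\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study to what extent a hypersurface of $(\C^*)^n$ can be recovered from its amoeba. Rotations of the coordinates and complex conjugation leave the amoeba unchanged. We prove that there is no other ambiguity, among hypersurfaces of degree at most $d$, for a general real or complex hypersurface of degree $d\geq 4$ in $\cp{n}$. An arbitrarily small piece of the boundary of the amoeba suffices, and the genericity condition is explicit. For general curves in toric surfaces, we solve the problem for every Newton polygon. Uniqueness fails for exactly one polygon, where non-isomorphic elliptic curves share their amoeba in pairs. We also describe the mechanism behind this failure, and obtain arbitrarily many irreducible curves with a common amoeba.
\end{abstract}

\section{Introduction}

The amoeba $\A(V)$ of a hypersurface $V\subset(\C^*)^n$ is its image under the map $\Log(z)=(\log|z_1|,\dots,\log|z_n|)$. Since \cite{GKZ}, much work has gone into reading properties of $V$ from this picture, see e.g. \cite{FPT}, \cite{Mik}, \cite{PR}, \cite{KO}, \cite{SdW}. In this paper, we ask whether the picture retains $V$ itself.

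Two operations on $V$ are invisible on $\A(V)$: multiplying the coordinates by numbers of modulus one, and complex conjugation. We call two hypersurfaces \emph{congruent} if they are related by these operations.

\begin{Question}\label{qu1}
Are two hypersurfaces with the same degree and the same amoeba congruent?
\end{Question}

The answer is positive for simple Harnack curves. They are recognized by the area of their amoeba \cite{MR}, and their real part is mapped onto its boundary \cite{Mik}. In general, the boundary of $\A(V)$ is the image of a part of the critical locus $S(V)$ of $\Log$ on $V$. By \cite{Mik}, we have $S(V)=\gamma^{-1}(\rp{n-1})$, where $\gamma:V\to\cp{n-1}$ is the logarithmic Gau\ss{} map. The arguments of the coordinates vary along $S(V)$, and the problem is to recover them. We prove the following.

\begin{Theorem}
Let $V\subset\cp{n}$ be a smooth hypersurface of degree $d\geq4$, transversal to the coordinate subspaces, such that some fibre of $\gamma$ has exactly $\deg\gamma-1$ points. Then any piece of the boundary of $\A(V)$ determines $V$ up to congruence among all hypersurfaces of degree at most $d$.
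\end{Theorem}

The assumption holds on a dense Zariski open set, hence also for general real hypersurfaces. For curves, it is natural to replace the degree by an arbitrary Newton polygon.

\begin{Question}\label{qu2}
For which lattice polygons $\Delta$ is a general curve with Newton polygon $\Delta$ determined by its amoeba?
\end{Question}

We give a complete answer. Define the \emph{diamond} to be the polygon $\Diamond:=\conv\{(\pm1,0),(0,\pm1)\}$.

\begin{Theorem}
If $\Delta$ is not equivalent to $\Diamond$, a general curve with Newton polygon $\Delta$ is determined up to congruence, within its linear system, by any arc of the boundary of its amoeba.
\end{Theorem}

\begin{Theorem}
For $\Delta=\Diamond$, the amoeba of a general curve comes from exactly two congruence classes. They consist of non-isomorphic smooth elliptic curves.
\end{Theorem}

The two curves are given by explicit formulas, and they are related by the Regge symmetry of a plane quadrilateral.

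Our main tool is the monodromy of $\gamma$. For a curve $V$, the branching divisor of $\gamma$ is the value $\ly(V)$ of the Lyashko-Looijenga mapping studied by Lang \cite{Lang}. Its real points are responsible for the singularities of $S(V)$. What matters here is whether it contains two complex conjugate points. When it does not, we can describe the ambiguity even for singular curves. One multiplies two curves by multiplying their points with the same image under $\gamma$. A \emph{flip} replaces one factor of such a product by its complex conjugate.

\begin{Theorem}
Let $V$ be an irreducible curve without translation symmetry, such that the set of branching points of $\gamma$ is disjoint from its conjugate. Then flips of $V$ have the same amoeba as $V$. Among the irreducible curves with this amoeba, $V$ minimizes $\deg\gamma$, and every minimizer is a flip of $V$.
\end{Theorem}

The last section contains the examples.\\

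We close with some comments on related work and on what is left open. We do not know of an earlier treatment of Question \ref{qu1} beyond Harnack curves, which are parametrized by data read from their amoebas in \cite{KO}. The recent preprint \cite{Nis} considers a different rigidity problem, namely whether a curve must be Harnack if all critical values of $\Log$ lie on the boundary of its amoeba.

The product of curves used here is, up to inverting one factor, the log-front of Mikhalkin and Okounkov \cite{MO}. Conjugating one factor is the classical ambiguity in the phase retrieval problem for polynomials, see \cite{Hay}. There, the factors are those of the polynomial. Here, the ambiguity occurs for irreducible polynomials.

The upper boundary of the amoeba of a graph $w=f(z)$ encodes the maximum modulus of $f$. Question \ref{qu1} is thus a relative of Blumenthal's conjecture that an entire function is determined by its maximum modulus, see \cite{HTW}. We do not settle that conjecture. For $n\geq3$, the assumption on $\gamma$ in Theorem \ref{thm:proj} cannot be removed, see Section \ref{sec:sums}. We do not know whether it can be removed for $n=2$.

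\setcounter{Theorem}{0}

\section{Setting and statements}

\subsection{Hypersurfaces and their amoebas}

Let $T:=(\C^*)^n$ with $n\geq2$. A hypersurface is a reduced algebraic hypersurface of $T$. We use the same letter for its closure in $\cp{n}$ or in a toric surface. Its degree is the degree of its closure in $\cp{n}$. A \emph{translation} is the multiplication by some $c\in T$. Thus $W$ is congruent to $V$ if $W=cV$ or $W=c\overline V$ with $\Log c=0$.

The set $\A(V)$ is closed, and it is semi-algebraic in the coordinates $|z_i|$. Its complement is a non-empty finite union of disjoint open convex sets \cite{GKZ}. We say that $\A(V)$ and $\A(W)$ \emph{share a piece of boundary} if $\partial\A(V)\cap\partial\A(W)$ has dimension $n-1$. This is the case when $\A(V)=\A(W)$.

\subsection{The logarithmic Gau\ss{} map}

The logarithmic Gau\ss{} map \cite{Kap} of an irreducible hypersurface $V=\{f=0\}$ is the rational map
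\[ \gamma_V(z):=[z_1\partial_1f(z):\dots:z_n\partial_nf(z)]\in\cp{n-1}. \]
We use the affine chart $t\mapsto[t_1:\dots:t_{n-1}:-1]$ and set $K:=\C(t_1,\dots,t_{n-1})$. Assume that $\gamma_V$ is dominant. A \emph{branch} of $V$ is a germ $p=(p_1,\dots,p_n)$ of a holomorphic local inverse of $\gamma_V$ at a real point of the chart. It satisfies
\begin{equation}\label{eq:leg}
d\log p_n=\sum_{i<n}t_i\,d\log p_i .
\end{equation}
The field $K(p)$ is the function field of $V$, and $[K(p):K]=\deg\gamma_V$.

We regard algebraic functions of $t$ as germs at a real point. We move this point slightly whenever needed, so that the functions at hand and all their Galois conjugates over $K$ are holomorphic there. For any germ $\varphi$, put $\varphi^*(t):=\overline{\varphi(\bar t)}$. If $p$ is a branch of $V$, then $p^*$ is a branch of $\overline V$.

To any germ $p$ with values in $T$ satisfying \eqref{eq:leg}, we attach the matrix
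\[ q_p:=\big(\partial\log p_i/\partial t_j\big)_{1\leq i,j\leq n-1}. \]
It is symmetric, being the Hessian of $\sum t_i\log p_i-\log p_n$. By \eqref{eq:leg}, we have $q_p=q_{p'}$ if and only if $p'=cp$ for some $c\in T$. Hence, if no non-trivial translation preserves $V$, distinct branches of $V$ have distinct matrices, and $K(q_p)=K(p)$.

\begin{Definition}
A hypersurface $V=\{f=0\}\subset\cp{n}$ of degree $d$ is \emph{transversal} if the forms $x_0\partial_0f,\dots,x_n\partial_nf$ have no common zero in $\cp{n}$. Then $V$ is smooth and $\gamma_V$ is a finite morphism of degree $d^n$. A transversal hypersurface is \emph{simple} if some fibre of $\gamma_V$ has exactly $d^n-1$ points.
\end{Definition}

\subsection{The Lyashko-Looijenga mapping}

Let $n=2$ and let $\Delta$ be a convex lattice polygon of dimension $2$. Denote by $g_\Delta$ and $b_\Delta$ its numbers of interior and boundary lattice points. Twice its area is $\vol(\Delta)=2g_\Delta-2+b_\Delta$. Polygons are equivalent if they differ by an affine automorphism of $\Z^2$. The linear system $\LL$ consists of the curves given by Laurent polynomials supported in $\Delta$.

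A curve $V\in\LL$ is \emph{nondegenerate} if it has Newton polygon $\Delta$, is smooth, and meets the toric boundary transversally. It then has genus $g_\Delta$ and $b_\Delta$ points at infinity, and $\deg\gamma_V=\vol(\Delta)$, see \cite{Kho} and \cite{Mik}. An arbitrary irreducible curve with Newton polygon $\Delta$ has geometric genus at most $g_\Delta$, and $\deg\gamma\leq\vol(\Delta)$ by \cite{Ber}.

For an irreducible curve, we regard $\gamma_V$ as a map on the normalization. For nondegenerate $V$, its branching divisor is denoted by $\ly(V)$. The map $\ly$ is algebraic \cite{Lang}. Note that a transversal plane curve is simple if and only if $\ly(V)$ has at least one point of multiplicity one.

\begin{Definition}
An irreducible curve $V$ is \emph{separated} if no non-trivial translation preserves it and the set $B\subset\cp{1}$ of branching points of $\gamma_V$ satisfies $B\cap\overline B=\emptyset$.
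\end{Definition}

\begin{Proposition}\label{prop:gen}
For $d\geq4$, the simple hypersurfaces of degree $d$ contain a dense Zariski open set. For any $\Delta$, every curve of $\LL$ outside a proper real algebraic subset is nondegenerate and separated.
\end{Proposition}

For curves, $q_p$ is a single function. For an algebraic function $q$, we write $\deg q:=[K(q):K]$.

\begin{Definition}
Let $p$ be a branch of a separated curve $V$. A \emph{splitting} is a factorization $p=\alpha\beta$ into algebraic germs satisfying \eqref{eq:leg}, such that $q_\alpha,q_\beta\in K(q_p)$ and $\deg q_\alpha\cdot\deg q_\beta=\deg q_p$. The irreducible curve parametrized by $\alpha\beta^*$ is a \emph{flip} of $V$.
\end{Definition}

\subsection{Main results}

\begin{Theorem}\label{thm:proj}
Let $V\subset\cp{n}$ be a simple hypersurface of degree $d\geq4$, and let $W$ be any hypersurface of degree at most $d$. If $\A(V)$ and $\A(W)$ share a piece of boundary, then $W$ is congruent to $V$.
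\end{Theorem}

In particular, the amoeba determines the topological pair $(V,S(V))$ studied in \cite{Lang}. Recall also that the components of $\R^n\setminus\A(V)$ correspond to the domains of convergence of the Laurent expansions of $1/f$, see \cite{GKZ}.

\begin{Corollary}
Let $f$ define a simple hypersurface of degree $d\geq4$, and let $g$ be a polynomial of degree at most $d$. If some Laurent expansions of $1/f$ and $1/g$ have the same domain of convergence in $T$, then $g$ is proportional to $f(cz)$ or to $\bar f(cz)$, with $\Log c=0$.
\end{Corollary}

\begin{Theorem}\label{thm:polygon}
Assume that $\Delta$ is not equivalent to $\Diamond$. Let $V\in\LL$ be nondegenerate and separated, and let $W\in\LL$ be arbitrary. If $\A(V)$ and $\A(W)$ share a piece of boundary, then $W$ is congruent to $V$.
\end{Theorem}

Every curve with Newton polygon $\Diamond$ is a translate of one of the curves
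\[ V_{\theta,\phi}:\qquad z+\frac1z+2\cos\theta\cos\phi=\sin\theta\sin\phi\,\Big(w+\frac1w\Big), \]
where $\theta,\phi\in\C$ and $\sin\theta\sin\phi\neq0$.

\begin{Theorem}\label{thm:diamond}
We have $\A(V_{\theta,\phi})=\A(V_{\theta,\bar\phi})$. If $V_{\theta,\phi}$ is nondegenerate and separated, these two curves are not congruent, and any curve of the linear system whose amoeba shares a piece of boundary with theirs is congruent to one of them. For general $(\theta,\phi)$, they are neither isomorphic nor anti-isomorphic.
\end{Theorem}

\begin{Theorem}\label{thm:flip}
Let $V$ be a separated curve. Every flip of $V$ has the same amoeba as $V$. Conversely, let $W$ be an irreducible curve such that $\A(V)$ and $\A(W)$ share a piece of boundary. Then $\deg\gamma_W\geq\deg\gamma_V$, and in case of equality $W$ is a flip of $V$.
\end{Theorem}

\section{Branches of the logarithmic Gau\ss{} map}

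\subsection{Branches along the boundary}

The following lemma turns a common piece of boundary into a linear relation.

\begin{Lemma}\label{lem:rel}
Let $V$ be a transversal hypersurface or a separated curve. If $\A(V)$ and $\A(W)$ share a piece of boundary, there are a branch $p$ of $V$ and a branch $p'$ of an irreducible component of $W$ such that $\Log p(t)=\Log p'(t)$ for real $t$. Consequently,
\begin{equation}\label{eq:rel}
q_p+q_p^*=q_{p'}+q_{p'}^*.
\end{equation}
\end{Lemma}

\begin{proof}
By semi-algebraic selection, the common boundary contains a real analytic hypersurface $M$ carrying analytic sections $\sigma:M\to V$ and $\sigma':M\to W$ of $\Log$. After shrinking $M$, we can assume that it lies in the boundary of a convex set, that $\sigma(M)$ lies in the smooth locus of $V$, and that $\sigma'(M)$ lies in the smooth locus of an irreducible subvariety $Y\subset W$.

Let $\xi(u)\in\rp{n-1}$ be the normal direction to $M$ at $u$. As $u\in\partial\A(W)$, the differential of $\Log|_Y$ at $\sigma'(u)$ is not onto, so its image is $T_uM$. The real part of $\sum\xi_i(u)\,dz_i/z_i$ therefore vanishes on the complex space $T_{\sigma'(u)}Y$, and so does the form itself. The same argument on $V$ gives $\gamma_V\circ\sigma=\xi$. In particular, $\xi$ has finite fibres. After shrinking $M$, it is a diffeomorphism onto an open set of real values of $t$. Then $M$ is a graph $u_n=\psi(u_1,\dots,u_{n-1})$ with $\nabla\psi=t$. The Hessian of $\psi$ is invertible, hence definite by convexity.

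Consider the variety of pairs $(z,\xi)$, where $z$ is a smooth point of $Y$ and $\xi\in\cp{n-1}$ is such that $\sum\xi_i\,dz_i/z_i$ vanishes on $T_zY$. It is irreducible of dimension $n-1$. Its image in $\cp{n-1}$ contains $\xi(M)$, so it is an unramified covering over a dense Zariski open set. After shrinking once more, $\sigma'\circ\xi^{-1}$ extends to a holomorphic germ $p'$ with values in $Y$ satisfying \eqref{eq:leg}. Likewise, $\sigma\circ\xi^{-1}$ extends to a branch $p$ of $V$.

For real $t$, the matrix $\re q_{p'}$ is the inverse of the Hessian of $\psi$. A complex symmetric matrix $q$ with definite real part is invertible, since $\re(\bar v^{T}qv)=\bar v^{T}(\re q)v$. Thus $p'$ is an immersion and $Y$ is a component of $W$. Finally, $pp^*=p'p'^*$ holds for real $t$, hence identically, and \eqref{eq:rel} follows.
\end{proof}

\subsection{General hypersurfaces}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
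Let $v:=(1,\dots,1)\in T$ and $s_i:=\log z_i$. The Gau\ss{} map of the germ
\[ s_1+\dots+s_n-s_1^3-s_2^2-\dots-s_{n-1}^2=0 \]
sends $v$ to $\xi:=[1:\dots:1]$ with local degree $2$. Let $\mathcal F$ be the affine space of polynomials of degree at most $d$ having the same $2$-jet at $v$ as the left-hand side. For $f\in\mathcal F$, the local degree of $\gamma$ at $v$ is at least $2$. It equals $2$ when the $3$-jets agree too, hence for general $f$.

Since $d\geq4$, the $1$-jet of $f\in\mathcal F$ at a point $z\neq v$ of $\cp{n}$ is arbitrary: add multiples of the cube of a linear form vanishing at $v$ and not at $z$. By Sard's theorem, a general $f\in\mathcal F$ is transversal, and the solutions of $f=0$, $z_1\partial_1f=\dots=z_n\partial_nf$ in $T\setminus\{v\}$ are simple. The fibre $\gamma^{-1}(\xi)$ lies in $T$, because no $x_i\partial_if$ vanishes on it. So this fibre has $d^n-1$ points. A ramified double covering of a ball stays ramified under small perturbations, so simplicity is an open condition in the usual topology. It is also constructible, which proves the first assertion.

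For the second one, fix $s\in\cp{1}$. We claim that $s$ is not a branching point for a general $V\in\LL$. Since $1$-jets at points of $T$ are arbitrary, Sard's theorem excludes ramification over $s$ inside $T$. Near a point at infinity, choose monomial coordinates in which $f=f_0(z)+wf_1(z)+\cdots$ and the point is $(z_0,0)$. Then $w$ is a local coordinate on $V$, and $\gamma_V$ is unramified there if $f_1(z_0)\neq0$. This holds in general, because $\Delta$ has lattice points at lattice distance one from each edge. The claim follows.

Hence the resultant of $\ly(V)$ and $\ly(V')$ does not vanish identically in $(V,V')$. The pairs $(V,\overline V)$ are Zariski dense, so $B\cap\overline B=\emptyset$ outside a proper real algebraic subset. Finally, $\Delta$ contains a unimodular triangle, so no non-trivial translation preserves a curve whose coefficients are all non-zero.
\end{proof}

\section{Projective hypersurfaces}

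\subsection{The covering determines the hypersurface}

\begin{Lemma}\label{lem:bezout}
Let $W=\{g=0\}$ be an irreducible hypersurface of degree $e$ with dominant Gau\ss{} map. Then $\deg\gamma_W\leq e^n$, with equality only if $W$ is transversal.
\end{Lemma}

\begin{proof}
For general $\xi$, the $\deg\gamma_W$ points of the fibre over $\xi$ are isolated solutions in $\cp{n}$ of the $n$ equations $g=0$ and $\xi_nx_i\partial_ig=\xi_ix_n\partial_ng$, $1\leq i<n$. A common zero of all the $x_i\partial_ig$ is a further solution. By B\'ezout's theorem \cite[Example 12.3.1]{Ful}, the set of solutions has at most $e^n$ irreducible components.
\end{proof}

\begin{Lemma}\label{lem:rigid}
Let $p$ and $r$ be branches of transversal hypersurfaces $V$ and $W$ of degree $d\geq4$. If $K(p)=K(r)$, then $r=cp$ for some $c\in T$.
\end{Lemma}

\begin{proof}
Both $V$ and $W$ are the normalization of $\cp{n-1}$ in the same field. So there is an isomorphism $\Phi:V\to W$ with $\gamma_W\circ\Phi=\gamma_V$ and $\Phi\circ p=r$. It is induced by a projective transformation. For $n=2$, this is the uniqueness of the $g^2_d$ on a smooth plane curve of degree $d\geq4$, see \cite[Appendix A]{ACGH}. For $n\geq3$, we have $\Phi^*\mathcal O(d)=\gamma_V^*\mathcal O(1)=\mathcal O(d)$. As $V$ is simply connected, its Picard group has no torsion. Hence $\Phi^*\mathcal O(1)=\mathcal O(1)$, and we conclude by linear normality.

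Let $V=\{f=0\}$, and let $y_0,\dots,y_n$ be the linear forms in $x$ defining $\Phi$. The tuples $(y_i\,\partial f/\partial y_i)_i$ and $(x_i\,\partial f/\partial x_i)_i$ have no base point on $V$ and define the same map. So there are constants $\lambda$ and $\mu_i$ such that
\[ y_i\frac{\partial f}{\partial y_i}-\lambda\,x_i\frac{\partial f}{\partial x_i}=\mu_i\sum_jx_j\frac{\partial f}{\partial x_j},\qquad 0\leq i\leq n. \]
The partial derivatives of $f$ form a regular sequence of degree $d-1\geq2$, so they admit no relation with linear coefficients. The identity above is therefore an identity of linear vector fields. As an identity of endomorphisms of $\C^{n+1}$, it reads $\pi_i'-\lambda\pi_i=\mu_i\,\mathrm{Id}$, where $\pi_i'$ and $\pi_i$ are projectors of rank one with kernels $\{y_i=0\}$ and $\{x_i=0\}$. The left-hand side has rank at most $2<n+1$. Thus $\mu_i=0$, and $y_i$ is proportional to $x_i$.
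\end{proof}

\begin{Lemma}\label{lem:stab}
No non-trivial translation preserves a simple hypersurface of degree $d\geq2$.
\end{Lemma}

\begin{proof}
Let $v$ be the ramification point in a fibre with $d^n-1$ points. A translation $c\neq1$ preserving $V$ is an automorphism of the covering $\gamma_V$. It fixes $v$ and acts near $v$ as the involution of a double covering, so it fixes a divisor of $V$ pointwise. Its fixed locus in $\cp{n}$ is a union of coordinate subspaces, none of which lies in $V$. Hence $c$ fixes a coordinate hyperplane $H\ni v$ pointwise, and $\gamma_V$ ramifies along $V\cap H$. Now $\gamma_V$ maps $V\cap H$ onto a hyperplane with degree $d^{n-1}\geq2$. This is absurd, since fibres close to the one through $v$ contain at most one ramification point.
\end{proof}

\subsection{The boundary determines the covering}

\begin{proof}[Proof of Theorem \ref{thm:proj}]
Let $p$ and $p'$ be given by Lemma \ref{lem:rel}. Let $F$ be the normal closure of $K(p,p^*,p',p'^*)$ and $G:=\Gal(F/K)$. The group $G$ acts transitively on the set $\Omega$ of the $d^n$ branches of $V$, through the monodromy group $\Gamma$ of $\gamma_V$. As $V$ is simple, $\Gamma$ contains a transposition.

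Write $x\sim y$ if $x=y$ or $(xy)\in\Gamma$. This is a $\Gamma$-invariant equivalence relation on $\Omega$. It has $k$ classes of a common size $m\geq2$, and $\Gamma$ contains the product $\Gamma_0$ of their symmetric groups. In fact $m\geq3$. Otherwise, the two branches $x$ and $y$ of a class have the same stabilizer, so $K(x)=K(y)$, contrary to Lemmas \ref{lem:rigid} and \ref{lem:stab}.

Let $N\subset\C[\Omega]$ be the space of vectors whose coefficients sum to zero on each class. Let $e_x:=x-\frac1m\sum_{y\sim x}y$ be the projection of $x$ to $N$. Under $\Gamma_0$, the space $N$ is a sum of $k$ pairwise non-isomorphic irreducible modules, and $G$ permutes them transitively. So $N$ is an irreducible $G$-module. It occurs only once in $\C[\Omega]$, as $\Gamma_0$ acts trivially on $\C[\Omega]/N$.

\medskip
\emph{Step 1. The orbit of a non-zero vector of $N$ has at least $d^n$ elements, with equality only for multiples of the $e_x$.} Suppose that the vector is non-zero on exactly $s$ classes. This set of classes has at least $k/s$ translates under $G$. A non-constant vector of $\C^m$ has at least $m$ rearrangements, and exactly $m$ only if all its coordinates but one are equal. So the orbit has at least $m^sk/s$ elements. For $s\geq2$, this exceeds $mk=d^n$ because $m\geq3$. For $s=1$, equality forces the vector to be a multiple of some $e_x$.

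\medskip
The group $G$ acts $\C$-linearly on matrices with entries in $F$. Let $\Pi$ be the projector onto the $N$-isotypic component for this action. The map $x\mapsto q_x$ extends to a $G$-equivariant linear map $Q$ on $\C[\Omega]$, and $\Pi q_x=Q(e_x)$. By Lemma \ref{lem:stab}, the $q_x$ are pairwise distinct. Hence $Q$ is non-zero on $N$, and so injective on $N$.

\medskip
\emph{Step 2. If $r\in\{p^*,p',p'^*\}$ and $\Pi q_r\neq0$, then $q_r=q_x$ for some $x\in\Omega$.} The germ $r$ is a branch of an irreducible hypersurface of degree at most $d$. By Lemma \ref{lem:bezout}, the subgroup $H:=\Gal(F/K(r))$ has index at most $d^n$. It fixes $\Pi q_r$, hence also a non-zero vector of $N$. By Step 1, its index is $d^n$ and it fixes some $e_x$. Then $H$ is the stabilizer of $x$, that is $K(r)=K(x)$. By Lemma \ref{lem:bezout} again, the hypersurface is transversal of degree $d$. Lemma \ref{lem:rigid} gives $q_r=q_x$.

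\medskip
\emph{Step 3.} For $r\in\{p^*,p',p'^*\}$, define $[r]\in\C[\Omega]$ to be $0$ if $\Pi q_r=0$, and the branch $x$ of Step 2 otherwise. Applying $\Pi$ to \eqref{eq:rel}, we see that
\[ p+[p^*]-[p']-[p'^*]\in\C[\Omega] \]
projects to zero in $N$. Its coefficients are thus constant on the class of $p$. At most two coefficients are positive and $m\geq3$, so the coefficient of $p$ is not positive. Hence $[p']=p$ or $[p'^*]=p$. This means that $p'=cp$ or $p'^*=cp$ for some $c\in T$. As $\Log p'=\Log p$ for real $t$, we have $\Log c=0$. So a component of $W$ is congruent to $V$, and $W$ has no other component since $\deg W\leq d$.
\end{proof}

\section{Flips of curves}

From now on $n=2$. Let $\E$ be the set of functions $q_\alpha$, where $\alpha=(z,w)$ is an algebraic germ satisfying \eqref{eq:leg}. It is a $\Q$-vector space, stable under Galois conjugation and under $*$. For $q=q_\alpha$, the form
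\[ \omega_q:=(q\,dt,\;tq\,dt)=(dz/z,\;dw/w) \]
lives on the Riemann surface $X_q$ of $K(q)$. Its poles are simple, with residues in $\Q^2$. The value of $t$ at a pole is the slope of the residue, so it lies in $\Q\cup\{\infty\}$. The conjugates of $\alpha$ over $K(q)$ differ from $\alpha$ by translations of finite order. Hence $\Log\alpha$ extends to a single-valued proper map on the complement of the poles in $X_q$.

\begin{Lemma}\label{lem:poles}
If $q\in\E\cap K$, then $q^*=q$. If $q\in\E$ is non-zero, then $\omega_q$ has poles over at least two values of $t$.
\end{Lemma}

\begin{proof}
In the first case, $q=\sum c_i/(t-t_i)$ with $c_i,t_i\in\Q$. For the second, suppose that all residues lie on one line. Then a non-trivial monomial $z^iw^j$ has no zero or pole, so it is constant. This gives $(i+jt)q=0$.
\end{proof}

\subsection{Flips preserve the amoeba}

The proof below rests on the fact that the amoeba map always folds towards the concave side of its critical values, as in \cite{Mik}.

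\begin{Proposition}\label{prop:same}
Let $\alpha$ and $\beta$ be algebraic germs satisfying \eqref{eq:leg}, and put $a:=q_\alpha$ and $b:=q_\beta$. Assume that $a+b$ and $a+b^*$ are non-zero and that
\[ [K(a,b):K]=[K(a,b^*):K]=\deg a\cdot\deg b. \]
Then the curves parametrized by $\alpha\beta$ and by $\alpha\beta^*$ have the same amoeba.
\end{Proposition}

\begin{proof}
By assumption, the normalized fibre products $X$ of $X_a$ and $X_b$, and $X'$ of $X_a$ and $X_{b^*}$, are connected. The two amoebas are the images of the proper maps $u:=\Log\alpha+\Log\beta$ and $u':=\Log\alpha+\Log\beta^*$. These are defined on $X$ and $X'$ away from the poles of $\omega_{a+b}$ and $\omega_{a+b^*}$.

With $q=a+b$, the Jacobian of $u$ in the coordinate $t$ is $-|q|^2\im t$. Apart from finitely many points, the critical points of $u$ are thus the points over $\rp{1}$. The same holds for $u'$.

Cut $\rp{1}$ at finitely many points, including $\infty$, so that the branches $a_i$ of $a$ and $b_j$ of $b$ are holomorphic along each remaining interval. Over such an interval, the sheets of $X$ carry the functions $a_i+b_j$, and those of $X'$ carry the $a_i+b_j^*$. On corresponding sheets, $u$ and $u'$ agree for real $t$. They trace the same arc, with velocity $\rho(t)\cdot(1,t)$, where $\rho:=\re(a_i+b_j)$. After further cuts, each $\rho$ vanishes either identically or nowhere on its interval. In the first case, the arc is a point. In the second case, both maps have a fold along the interval.

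We claim that the side of the fold depends only on the arc. Fix a point $s$ of the interval and put $\ell(y):=y_2-sy_1$. On the given sheet,
\[ \ell\big(u(s+\tau)\big)-\ell\big(u(s)\big)=\tfrac12\re\big(q(s)\tau^2\big)+O(|\tau|^3). \]
This has the sign of $\rho(s)$ for small real $\tau\neq0$, and the opposite sign for small imaginary $\tau\neq0$. So the local image of $u$ is the side of the arc that contains its tangent line. The same computation applies to $u'$.

Let $P\subset\R^2$ be the finite set of images of the critical points of $u$ and $u'$ that do not lie on these folds. Let $\nu$ and $\nu'$ count the preimages under $u$ and $u'$. By properness, near a point $y\notin P$, the function $\nu$ is a constant plus the contributions of the folds over $y$. The same folds contribute equally to $\nu'$. So $\nu-\nu'$ is locally constant, hence constant, on $\R^2\setminus P$. Amoebas of curves have finite area \cite{PR}, so the constant is zero. The two amoebas therefore agree outside $P$. Being closed and without isolated points, they are equal.
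\end{proof}

\subsection{Curves of minimal Gau\ss{} degree}

\begin{proof}[Proof of Theorem \ref{thm:flip}]
Let $p$ be a branch of $V$ and $q:=q_p$. Let $F_1$ be the normal closure of $K(q)=K(p)$, and let $F_2:=F_1^*$. These fields ramify only over $B$ and $\overline B$ respectively. Their intersection is unramified over $\cp{1}$, so it equals $K$. Being Galois, $F_1$ and $F_2$ are linearly disjoint over $K$.

Let $p=\alpha\beta$ be a splitting, with $a:=q_\alpha$ and $b:=q_\beta$. Since $a\in F_1$ and $b^*\in F_2$, the assumption on degrees in Proposition \ref{prop:same} holds. If $a+b^*=0$, then $a,b\in K$, and $q=0$ by Lemma \ref{lem:poles}, which is absurd. The first assertion follows.

For the converse, take $p$ and $p'$ as in Lemma \ref{lem:rel}, and put $q':=q_{p'}$. Let $F$ be the normal closure of $K(q,q^*,q',q'^*)$. Denote by $E_0$, $E_1$ and $E_2$ the averages over $\Gal(F/K)$, $\Gal(F/F_1)$ and $\Gal(F/F_2)$. They preserve $\E\cap F$, and they commute with $\Gal(F/K)$ since these subgroups are normal. By linear disjointness, $E_1=E_0$ on $F_2$. Put
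\[ r:=E_0(q^*),\qquad a:=E_1(q'),\qquad b:=E_1(q'^*)-r. \]
Applying $E_1$ to \eqref{eq:rel}, we obtain $q=a+b$. Moreover, $a$ and $b^*=E_2(q')-r^*$ are fixed by the stabilizer of $q'$, so they lie in $K(q')$. Since $a\in F_1$ and $b^*\in F_2$, we get
\begin{equation}\label{eq:chain}
\begin{aligned}
\deg\gamma_W\geq\deg q'\geq[K(a,b^*):K]&=\deg a\cdot\deg b\\
&\geq[K(a,b):K]\geq\deg q=\deg\gamma_V.
\end{aligned}
\end{equation}

Assume that equality holds throughout. Then $K(q)=K(a,b)$, $K(q')=K(a,b^*)$ and $K(a)\cap K(b)=K$. By \eqref{eq:rel}, the function $h:=q'-a-b^*\in\E$ satisfies $h=-h^*$. Inside $F_1\otimes_KF_2$, it thus belongs to
\[ \big(K(a)\otimes K(b^*)\big)\cap\big(K(b)\otimes K(a^*)\big)=K. \]
By Lemma \ref{lem:poles}, we also have $h=h^*$. Hence $h=0$ and $q'=a+b^*$.

Choose $\alpha$ and $\beta$ with $q_\alpha=a$, $q_\beta=b$ and $p=\alpha\beta$. This is a splitting, and $p'=c\,\alpha\beta^*$ with $\Log c=0$. Replacing $(\alpha,\beta)$ by $(c^{1/2}\alpha,c^{-1/2}\beta)$, we see that $W$ is a flip of $V$.
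\end{proof}

\subsection{Curves in toric surfaces}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
For the moment, let $\Delta$ be arbitrary. Let $W_0$ be the component of $W$ given by Lemma \ref{lem:rel}. Its Newton polygon $\Delta'$ has a translate inside $\Delta$. By \eqref{eq:chain},
\[ \vol(\Delta)\geq\vol(\Delta')\geq\deg\gamma_{W_0}\geq\deg\gamma_V=\vol(\Delta). \]
So $W=W_0$ and equality holds in \eqref{eq:chain}. With the notation above, $q=a+b$ and $q'=a+b^*$. Put $k:=\deg a$ and $l:=\deg b$, so that $kl=\vol(\Delta)$. If $l=1$ or $k=1$, Lemma \ref{lem:poles} gives $q'=q$ or $q'=q^*$, and $W$ is congruent to $V$. We assume that $k,l\geq2$ and prove that $\Delta$ is equivalent to $\Diamond$.

The normalization of $W$ is the fibre product of $X_a$ and $X_{b^*}$. These coverings have no common branching point, and their total ramifications are at least $2k-2$ and $2l-2$. By the Riemann-Hurwitz formula,
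\[ 2g_\Delta-2\geq-2kl+l(2k-2)+k(2l-2). \]
Since $kl=2g_\Delta-2+b_\Delta$, it follows that
\begin{equation}\label{eq:b}
b_\Delta\leq4-(k-2)(l-2)\leq4.
\end{equation}

We now count the points of $V$ at infinity, which are the poles of $\omega_q$. Apply Lemma \ref{lem:poles} to the difference of two distinct conjugates of $a$. We obtain two points $s_1,s_2\in\rp{1}$ such that the residues of $\omega_a$ at the points of $X_a$ over $s_i$ are not all equal. As $s_i$ is real, it is not in $B$. The fibre of $V$ over $s_i$ is then the product of the fibres of $X_a$ and $X_b$, and the residues of $\omega_a$ and $\omega_b$ add up. So each of the $l$ points of $X_b$ over $s_i$ lies under a pole of $\omega_q$. Thus $b_\Delta\geq2l$, and similarly $b_\Delta\geq2k$.

By \eqref{eq:b}, we get $k=l=2$ and $b_\Delta=4$, and all the points at infinity lie over $s_1$ and $s_2$. So the edges of $\Delta$ have only two directions. Hence $\Delta$ is a parallelogram with primitive sides and area $2$, and it is equivalent to $\Diamond$.
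\end{proof}

\section{Examples}

\subsection{The diamond}

For $\theta\in\C$ with $\sin\theta\cos\theta\neq0$, and $t$ near $0$, put $\delta_\theta:=\sqrt{1-t^2\sin^2\theta}$ and $\kappa:=\sqrt{1-t^2}$, both equal to $1$ at $t=0$. Define $p_\theta=(e^x,e^y)$ by
\[ \cosh x=\frac{\delta_\theta}{\kappa},\quad \sinh x=\frac{t\cos\theta}{\kappa},\qquad
\cosh y=\frac{\delta_\theta}{\kappa\sin\theta},\quad \sinh y=\frac{\cos\theta}{\kappa\sin\theta}. \]
Differentiating, we find that $dy=t\,dx$ and that
\[ q_\theta:=\frac{dx}{dt}=\frac{\cos\theta}{(1-t^2)\,\delta_\theta}. \]
So $q_\theta\in\E$ has degree $2$, with branching points $\pm1/\sin\theta$. Note that $p_\theta^*=p_{\bar\theta}$.

\begin{proof}[Proof of Theorem \ref{thm:diamond}]
Assume first that $\cos\theta\cos\phi\neq0$ and that $\sin^2\theta$ differs from $\sin^2\phi$ and from $\sin^2\bar\phi$. Write $p_\theta p_\phi=(e^x,e^y)$. The addition formula gives
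\[ \cosh x=\frac{\delta_\theta\delta_\phi+t^2\cos\theta\cos\phi}{1-t^2},\qquad
\sin\theta\sin\phi\,\cosh y=\frac{\delta_\theta\delta_\phi+\cos\theta\cos\phi}{1-t^2}. \]
Hence $p_\theta p_\phi$ is a branch of a component of $V_{\theta,\phi}$. As $q_\theta+q_\phi$ has degree $4=\vol(\Diamond)$, this component is the whole curve, and its function field is $K(\delta_\theta,\delta_\phi)$. The same holds with $\bar\phi$ in place of $\phi$, so Proposition \ref{prop:same} gives $\A(V_{\theta,\phi})=\A(V_{\theta,\bar\phi})$. The equality extends to the remaining parameters by continuity. Indeed, if $f_j\to f\neq0$ with a fixed Newton polygon, then by Hurwitz's theorem the amoeba of $f$ is the set of limits of sequences whose $j$-th term lies in the amoeba of $f_j$.

Let $V_{\theta,\phi}$ be nondegenerate and separated. Smoothness at the points $(\pm1,\pm1)$ gives $\sin^2\theta\neq\sin^2\phi$. Since the translation $(-1,-1)$ does not preserve the curve, $\cos\theta\cos\phi\neq0$. So the description above applies, and $B=\{\pm1/\sin\theta,\pm1/\sin\phi\}$. The branching set $\{\pm1/\sin\theta,\pm1/\sin\bar\phi\}$ of $V_{\theta,\bar\phi}$ is neither $B$ nor $\overline B$, so the two curves are not congruent.

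Let $W$ be a curve of the linear system, not congruent to $V_{\theta,\phi}$, whose amoeba shares a piece of boundary with $\A(V_{\theta,\phi})$. By the proof of Theorem \ref{thm:polygon}, $W$ is a flip, given by $\pm q_\theta\pm q_\phi=a+b$ with $\deg a=\deg b=2$. Decompose this equality in the basis $1,\delta_\theta,\delta_\phi,\delta_\theta\delta_\phi$. Up to exchanging $a$ and $b$, which conjugates $W$, we get $a=\pm q_\theta+r$ and $b=\pm q_\phi-r$ with $r\in\E\cap K$. By Lemma \ref{lem:poles}, $a+b^*=\pm q_\theta\pm q_\phi^*$. So $W=cV_{\theta,\bar\phi}$ for some $c\in T$. Both curves have the amoeba $\A(V_{\theta,\phi})$, whose area is finite and positive. Hence $\Log c=0$.

Finally, $K(\delta_\theta,\delta_\phi)$ is the function field of the intersection of the quadrics $\delta_\theta^2=1-t^2\sin^2\theta$ and $\delta_\phi^2=1-t^2\sin^2\phi$. This is the elliptic curve with Legendre parameter $\sin^2\phi/\sin^2\theta$. For $\sin^2\theta=2i$ and $\sin^2\phi=i$, the two curves have parameters $1/2$ and $-1/2$, and $j$-invariants $1728$ and $21952/9$. The $j$-invariants are therefore neither equal nor conjugate for general $(\theta,\phi)$.
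\end{proof}

\begin{Remark}
Consider the quadrilateral in $\C$ with consecutive vertices $1$, $\cos(\theta+\phi)$, $-1$, $\cos(\theta-\phi)$. We have $|\cos\psi\pm1|=\cosh(\im\psi)\pm\cos(\re\psi)$. It follows that replacing $\phi$ by $\bar\phi$ preserves the lengths of both diagonals and replaces the four side lengths $\ell$ by the numbers $s-\ell$, where $s$ is the semi-perimeter. This is the Regge symmetry. Its relation to confocal conics is explained in \cite{AI}.
\end{Remark}

\subsection{Many curves with the same amoeba}

\begin{Corollary}
For every $k\geq2$, there are $2^{k-1}$ pairwise non-congruent irreducible curves with the same amoeba.
\end{Corollary}

\begin{proof}
Choose $\theta_1,\dots,\theta_k$ such that the $\sin^2\theta_j$ are distinct points of the upper half-plane. Consider the $2^k$ curves parametrized by $p_{\psi_1}\cdots p_{\psi_k}$, with $\psi_j\in\{\theta_j,\bar\theta_j\}$. The square roots $\delta_{\theta_j}$ and $\delta_{\bar\theta_j}$ have pairwise disjoint branching points. So Proposition \ref{prop:same} allows us to conjugate one $\psi_j$ at a time, and all these curves have the same amoeba. The branching set $\{\pm1/\sin\psi_j\}_j$ of $K(\sum q_{\psi_j})$ is preserved by translations of the curve, and is conjugated when the curve is. Hence each curve is congruent to at most one of the others.
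\end{proof}

\subsection{Sums in separate variables}\label{sec:sums}

Let $n\geq3$, and let $g(x_0,x_1)$ and $h(x_2,\dots,x_n)$ be general forms of degree $d\geq2$. The hypersurfaces $\{g+h=0\}$ and $\{g+\bar h=0\}$ are transversal. Rotating $x_0$ and $x_1$ by a common angle changes the argument of $g$ arbitrarily. So $g+h$ vanishes at a point with prescribed $|x_0|,\dots,|x_n|$ if and only if the ranges of $|g|$ and $|h|$ on the corresponding torus meet. As $|h|$ and $|\bar h|$ have the same range, the two amoebas coincide.

The hypersurfaces are not congruent. Indeed, if $c_0,c_1,c_2$ are the coefficients of three monomials in geometric progression, then $c_0c_2/c_1^2$ is invariant under translations. We can choose such a triple in $g$ and one in $h$ for which this number is not real. Thus Theorem \ref{thm:proj} fails for some transversal hypersurfaces that are not simple.

\begin{thebibliography}{ACGH}

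\bibitem[AI]{AI} A. Akopyan and I. Izmestiev. The Regge symmetry, confocal conics, and the Schl\"afli formula. \emph{Bull. Lond. Math. Soc.} 51 (2019), 765--775.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris. \emph{Geometry of algebraic curves, Vol. I}. Springer, 1985.

\bibitem[Ber]{Ber} D. N. Bernstein. The number of roots of a system of equations. \emph{Funct. Anal. Appl.} 9 (1975), 183--185.

\bibitem[FPT]{FPT} M. Forsberg, M. Passare and A. Tsikh. Laurent determinants and arrangements of hyperplane amoebas. \emph{Adv. Math.} 151 (2000), 45--70.

\bibitem[Ful]{Ful} W. Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky. \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

\bibitem[Hay]{Hay} M. H. Hayes. The reconstruction of a multidimensional sequence from the phase or magnitude of its Fourier transform. \emph{IEEE Trans. Acoust. Speech Signal Process.} 30 (1982), 140--154.

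\bibitem[HTW]{HTW} W. K. Hayman, T. F. Tyler and D. J. White. The Blumenthal conjecture. In \emph{Complex analysis and dynamical systems V}, Contemp. Math. 591, Amer. Math. Soc., 2013.

\bibitem[Kap]{Kap} M. M. Kapranov. A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map. \emph{Math. Ann.} 290 (1991), 277--285.

\bibitem[KO]{KO} R. Kenyon and A. Okounkov. Planar dimers and Harnack curves. \emph{Duke Math. J.} 131 (2006), 499--524.

\bibitem[Kho]{Kho} A. G. Khovanskii. Newton polyhedra and the genus of complete intersections. \emph{Funct. Anal. Appl.} 12 (1978), 38--46.

\bibitem[Lan]{Lang} L. Lang. Amoebas of curves and the Lyashko-Looijenga map. \emph{J. Lond. Math. Soc.} 100 (2019), 301--322.

\bibitem[Mik]{Mik} G. Mikhalkin. Real algebraic curves, the moment map and amoebas. \emph{Ann. of Math.} 151 (2000), 309--326.

\bibitem[MO]{MO} G. Mikhalkin and A. Okounkov. Geometry of planar log-fronts. \emph{Mosc. Math. J.} 7 (2007), 507--531.

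\bibitem[MR]{MR} G. Mikhalkin and H. Rullg\aa rd. Amoebas of maximal area. \emph{Internat. Math. Res. Notices} (2001), 441--451.

\bibitem[Nis]{Nis} M. Nisse. Beyond Harnack rigidity. arXiv:2609.29655.

\bibitem[PR]{PR} M. Passare and H. Rullg\aa rd. Amoebas, Monge-Amp\`ere measures, and triangulations of the Newton polytope. \emph{Duke Math. J.} 121 (2004), 481--507.

\bibitem[SdW]{SdW} F. Schroeter and T. de Wolff. The boundary of amoebas. arXiv:1310.7363.

\end{thebibliography}

\end{document}
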